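\documentclass[reprint,amsmath,amssymb,aps,prx]{revtex4-1}
\usepackage{amsthm}
\usepackage{braket}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Sbar}{\overline{S_\psi}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Entanglement growth from typical product states is determined by two operator spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of disordered spin chains indicate that the von Neumann entropy generated from a product of two random half-chain states follows the operator entanglement entropy of the evolution operator. We prove this correspondence and find its range of validity for an arbitrary unitary. The difference of the two entropies lies between $\Delta-\ln2$ and $2\Delta$, where $\Delta=\sum_n\lambda_n\ln[1+1/(d\lambda_n)]$, the $\lambda_n$ form the operator entanglement spectrum and $d$ is the subsystem dimension. We then determine the mean entropy \emph{at all times}, up to an absolute constant, from the operator spectra of the unitary and of its product with the swap. This is a von Neumann counterpart of Zanardi's identity for the linear entropy, and a constant error is unavoidable. In static and driven XYZ chains, the state and operator entropies agree up to terms exponentially small in the system size, for every disorder realization and for times proportional to the length. On average, $\sigma_z$ basis states never produce more entanglement than the operator carries, so they cannot have a larger asymptotic growth exponent.
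\end{abstract}

\maketitle

\section{Introduction}

A many-body system prepared without entanglement between two regions $A$ and $B$ acquires it under unitary evolution. In clean nonintegrable chains the entanglement entropy $S_\psi(t)$ rises linearly~\cite{Kim2013}. In disordered chains that still thermalize, simulations find a power law $t^\alpha$ with $\alpha<1$~\cite{Luitz2016}, a behavior also predicted from rare weak links~\cite{Nahum2018}. The operator entanglement entropy $S_U(t)$ of the evolution operator describes the same process without reference to a state~\cite{Zanardi2001,Prosen2007,Zhou2017,Dubail2017}.

Lezama and Luitz~\cite{Lezama2019} compared the two quantities numerically in static and driven XYZ chains. They found the same exponent when the initial state is \emph{typical}, that is, a product of independent Haar random states of $A$ and $B$. For $\sigma_z$ basis states they found apparently larger exponents. For linear growth, a correspondence between states and operators is part of the conjectured membrane theory of Jonay, Huse and Nahum~\cite{Jonay2018}.

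An exact relation is known for the linear entropy $E=1-\tr\rho_A^2$. For two subsystems of dimension $d$, its mean over typical product states is~\cite{Zanardi2000,Zanardi2001}
\begin{equation}
\overline{E_\psi}=\frac{d^2}{(d+1)^2}\big[E(U)+E(U\mathsf S)-E(\mathsf S)\big],
\label{eq:zanardi}
\end{equation}
where $\mathsf S$ is the swap and $E(U)$ is the linear operator entropy. This identity underlies much of the later work on entangling power~\cite{Wang2003,Pal2018,Jonnadula2020}, up to the most recent~\cite{Low2026,Senese2026}. It gives a lower bound on the von Neumann entropy but does not determine it, because the purity is dominated by the largest Schmidt coefficients. The two entropies can even grow with different exponents~\cite{Rakovszky2019}.

The closest results for the von Neumann entropy come from quantum information theory. Decoupling theorems control the effect of a random operation on one party~\cite{Dupuis2014}, recently also in relative entropy without smoothing~\cite{Berta2026}. In random tensor networks the entropy is given by a minimal cut~\cite{Hayden2016}, with corrections when the spectra are not flat~\cite{Akers2021}. Cheng \emph{et al.}~\cite{Cheng2022} made this rigorous for general background states with either one dominant cut or two non-intersecting ones. The latter case is an asymptotic statement under a regularity condition on the spectra. In our problem the two competing cuts cross, and nothing is known about their spectra in advance.

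Here we prove two results for every unitary in every finite dimension. Theorem~\ref{thm:gap} bounds $S_U-\Sbar$ on both sides by one explicit function of the operator spectrum. It gives a necessary and sufficient condition for the correspondence of Ref.~\cite{Lezama2019}, and extends it from the entropy to the entanglement spectrum. Theorem~\ref{thm:all} is the von Neumann version of Eq.~\eqref{eq:zanardi}, with an error that does not grow with the dimension. It covers the growth, the saturation and the crossover between them. To our knowledge, neither statement was known.

Section~\ref{sec:model} introduces the chains, the initial states and a variational formula for the entropy. Section~\ref{sec:framework} defines the two operator spectra and derives the constraint that unitarity imposes on them. Section~\ref{sec:results} proves the theorems and applies them to spin chains, and Sec.~\ref{sec:discussion} discusses what remains open. R\'enyi entropies are treated in the Appendix.

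\section{Model and Method}
\label{sec:model}

\subsection{Static and driven XYZ chain}

Our application is the open chain of even length $L$,
\begin{equation}
H(t)=\sum_{x}\sum_{\gamma}J_{x,\gamma}(t)\,\sigma^\gamma_x\sigma^\gamma_{x+1}
+\sum_x \vec h_x(t)\cdot\vec\sigma_x ,
\label{eq:H}
\end{equation}
with arbitrary fields $\vec h_x$. We label the bonds so that $x=0$ is the central one, and define
\begin{equation}
\Gamma_x(t)=\int_0^t\dd s\sum_\gamma|J_{x,\gamma}(s)| .
\end{equation}
The static model of Ref.~\cite{Lezama2019} has couplings $(0.5,0.7,1.0)$, so $\Gamma_x(t)=2.2\,t$. The Floquet model adds $0.25\sin\omega t$ to the third coupling, so $\Gamma_x(t)\le2.45\,t$.

The theorems themselves concern any unitary
\begin{equation}
U:\mathcal H_{A'}\otimes\mathcal H_{B'}\to\mathcal H_A\otimes\mathcal H_B .
\end{equation}
The initial state is a product across $A':B'$, and entanglement is measured across $A:B$. The two cuts may be at different positions. We write
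\begin{equation}
N=d_Ad_B=d_{A'}d_{B'},\qquad d=\min(d_A,d_B).
\end{equation}

\subsection{Initial states}

Let $a\in\mathcal H_{A'}$ and $b\in\mathcal H_{B'}$ be independent random unit vectors. We call the ensemble \emph{isotropic} if
\begin{equation}
\E\,aa^\dagger=1/d_{A'},\qquad \E\,bb^\dagger=1/d_{B'} .
\end{equation}
The \emph{typical} ensemble is the isotropic ensemble in which $a$ and $b$ are Haar distributed. An overline denotes its average, and $\E$ denotes the average over a general isotropic ensemble. Our bounds on typical averages use only the first two moments of $aa^\dagger$ and $bb^\dagger$, so they also hold for state 2-designs.

\subsection{Method}

We express the entropy through a variational problem that is only quartic in the trial matrix. The construction is in the spirit of the $K$-functional of interpolation theory~\cite{Bergh1976} and of Kosaki's formula for the relative entropy~\cite{Kosaki1986}. Below, $\|\cdot\|_p$ is the Schatten norm and $\langle X,M\rangle=\tr X^\dagger M$. For $u>0$ define
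\begin{equation}
k_u(M)=\max_X\big\{2\,\mathrm{Re}\langle X,M\rangle-\|X\|_2^2-u\|X\|_4^4\big\},
\label{eq:k}
\end{equation}
and for $z\ge0$ define
\begin{equation}
\varphi(z)=\max_{r\ge0}\,(2r-r^2-zr^4).
\label{eq:phi}
\end{equation}

\begin{lemma}
\label{lem:var}
If $M$ has squared singular values $\mu_n$, then $k_u(M)=\sum_n\mu_n\varphi(u\mu_n)\ge0$. For every $p>0$,
\begin{equation}
\int_0^\infty\big[\varphi(up)-\mathbf 1_{u<1}\big]\frac{\dd u}{u}=c_0-\ln p,
\label{eq:log}
\end{equation}
with $c_0=3-\ln2$. Hence, if $\|M\|_2=1$,
\begin{equation}
-\sum_n\mu_n\ln\mu_n=\int_0^\infty\big[k_u(M)-\mathbf 1_{u<1}\big]\frac{\dd u}{u}-c_0 .
\label{eq:entropy}
\end{equation}
\end{lemma}

\begin{proof}
By von Neumann's trace inequality, the maximum in Eq.~\eqref{eq:k} is reached when $X$ has the singular vectors of $M$. Writing its singular values as $r_n\sqrt{\mu_n}$ gives the first claim.

Taking $r=1$ in Eq.~\eqref{eq:phi}, or dropping one of the negative terms, gives
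\begin{equation}
1-z\le\varphi(z)\le\min\{1,\tfrac32(2z)^{-1/3}\}.
\label{eq:phibounds}
\end{equation}
So the integral in Eq.~\eqref{eq:log} converges absolutely. The substitution $z=up$ shows that it equals $c_0-\ln p$, with $c_0$ its value at $p=1$. The maximizer $r\in(0,1]$ satisfies $z=(1-r)/(2r^3)$ and $\varphi=(3r-r^2)/2$. Integration by parts then gives
\begin{equation*}
c_0=\int_0^1\Big(\frac32-r\Big)\ln\frac{1-r}{2r^3}\,\dd r=3-\ln2 .
\end{equation*}
Summing Eq.~\eqref{eq:log} at $p=\mu_n$ with weights $\mu_n$ gives Eq.~\eqref{eq:entropy}.
\end{proof}

For matrices of a fixed size, Eq.~\eqref{eq:phibounds} bounds the integrand of Eq.~\eqref{eq:entropy} by a fixed integrable function. Averages may therefore be taken under the integral.

\section{Wave function and operator entanglement entropy}
\label{sec:framework}

We represent $U$ by the unit tensor
\begin{equation}
\Psi_{ijkl}=N^{-1/2}\braket{i,j|U|k,l},
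\end{equation}
whose indices belong to $A,B,A',B'$ in this order. For any tensor $\Phi$ of this shape, $\|\Phi\|$ is its Euclidean norm. We write $\|\Phi\|_{p,R}$ for the Schatten norm of the matrix whose row index collects the subsystems in $R$.

There are two ways to pair the inputs with the outputs~\cite{Zanardi2001,Hosur2016}. The \emph{direct} cut $AA':BB'$ has the Schmidt decomposition
\begin{equation}
\Psi_{ijkl}=\sum_n\sqrt{\lambda_n}\,(P_n)_{ik}(Q_n)_{jl},
\label{eq:schmidt}
\end{equation}
with $\lambda_1\ge\lambda_2\ge\dots>0$ and $\langle P_m,P_n\rangle=\langle Q_m,Q_n\rangle=\delta_{mn}$. The operator entanglement entropy is $S_U=-\sum_n\lambda_n\ln\lambda_n$. The \emph{crossed} cut $AB':BA'$ has an analogous decomposition, whose spectrum we call $\kappa_n$. When all four dimensions are equal, $\kappa$ is the operator entanglement spectrum of $U\mathsf S$. Unitarity makes the reduced states of $\Psi$ on $A$ and on $B$ maximally mixed:
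\begin{equation}
\sum_n\lambda_nP_nP_n^\dagger=\frac1{d_A},\qquad
\sum_n\lambda_nQ_nQ_n^\dagger=\frac1{d_B}.
\label{eq:unitarity}
\end{equation}

To pass from tensors to wave functions, define the random $d_A\times d_B$ matrix
\begin{equation}
(M_\Phi)_{ij}=\sqrt N\sum_{k,l}\Phi_{ijkl}\,a_kb_l .
\end{equation}
Then $M_\Psi$ is the coefficient matrix of $\ket\psi=U\ket{a,b}$, and $\|M_\Psi\|_2=1$. The eigenvalues $\mu_1\ge\mu_2\ge\dots$ of $\rho_A=M_\Psi M_\Psi^\dagger$ form the entanglement spectrum of $\psi$, and $S_\psi=-\sum_n\mu_n\ln\mu_n$.

We use three properties of the linear map $\Phi\mapsto M_\Phi$. First, a single Schmidt term of either cut is sent to a matrix of rank at most one. For example, $P_n\otimes Q_n$ is sent to $\sqrt N(P_na)(Q_nb)^T$. Second, for every isotropic ensemble,
\begin{equation}
\E\langle M_\Phi,M_{\Phi'}\rangle=\langle\Phi,\Phi'\rangle .
\label{eq:first}
\end{equation}
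Third, let $F_R$ exchange two copies of $R$. The Haar average $\overline{(aa^\dagger)^{\otimes2}}=(1+F_{A'})/[d_{A'}(d_{A'}+1)]$ and its analog for $b$ give
\begin{equation}
\overline{\|M_\Phi\|_4^4}=c\,\langle\Phi^{\otimes2},F_A(1+F_{A'})(1+F_{B'})\Phi^{\otimes2}\rangle ,
\end{equation}
where
\begin{equation}
c=\frac{d_{A'}d_{B'}}{(d_{A'}+1)(d_{B'}+1)}<1 .
\end{equation}
Expanding the product yields $\overline{\|M_\Phi\|_4^4}=c\,\mathcal P(\Phi)$ with
\begin{equation}
\mathcal P(\Phi)=\|\Phi\|_{4,AA'}^4+\|\Phi\|_{4,AB'}^4+\|\Phi\|_{4,A}^4+\|\Phi\|_{4,B}^4 .
\label{eq:P}
\end{equation}
For $\Phi=\Psi$ this is the calculation behind Eq.~\eqref{eq:zanardi}.

We now take $X=M_\Phi$ as the trial matrix in Eq.~\eqref{eq:k}. For every fixed tensor $\Phi$ and every $u>0$,
\begin{equation}
\overline{k_u(M_\Psi)}\ge1-\|\Psi-\Phi\|^2-cu\,\mathcal P(\Phi).
\label{eq:trial}
\end{equation}
A good trial tensor must be close to $\Psi$ and have a small 4-norm on all four cuts at once. The next lemma shows that changing the Schmidt coefficients of one cut has a controlled effect on the other three. For complex numbers $y_n$, let $\Psi[y]$ be the tensor~\eqref{eq:schmidt} with $\sqrt{\lambda_n}$ replaced by $y_n$.

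\begin{lemma}
\label{lem:cuts}
For every $y$,
\begin{align}
\|\Psi[y]\|_{\infty,AB'}&\le N^{-1/2}\max_n|y_n|/\lambda_n,
\label{eq:inf}\\
\|\Psi[y]\|_{4,AB'}^4&\le N^{-1}\sum_n|y_n|^4/\lambda_n^2,
\label{eq:four}\\
\|\Psi[y]\|_{4,R}^4&\le d_R^{-1}\sum_n|y_n|^4/\lambda_n\quad(R=A,B).
\label{eq:single}
\end{align}
The same bounds hold with the direct and crossed cuts interchanged.
\end{lemma}

\begin{proof}
Put $z_n=y_n/\lambda_n$. On the crossed cut, $\Psi[y]$ is the matrix $T(z)=\sum_n\lambda_nz_nP_n\otimes Q_n^T$. For unit vectors $\xi$ and $\eta$,
\begin{align*}
|\langle\xi,T(z)\eta\rangle|
&\le\|z\|_\infty\sum_n\lambda_n\|(P_n^\dagger\otimes1)\xi\|\,\|(1\otimes Q_n^T)\eta\|\\
&\le\|z\|_\infty\,(d_Ad_B)^{-1/2},
\end{align*}
by the Cauchy--Schwarz inequality and Eq.~\eqref{eq:unitarity}. This is Eq.~\eqref{eq:inf}.

Let $\nu$ be the measure with weights $\lambda_n^2$. Orthonormality gives $\|T(z)\|_2=\|z\|_{L^2(\nu)}$. We use the Riesz--Thorin theorem for Schatten classes~\cite{Pisier2003}: a linear map of norm at most $C_0$ from $L^2$ to Schatten class 2, and at most $C_1$ from $L^\infty$ to class $\infty$, has norm at most $\sqrt{C_0C_1}$ from $L^4$ to class 4. With $C_0=1$ and $C_1=N^{-1/2}$ this is Eq.~\eqref{eq:four}.

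For Eq.~\eqref{eq:single}, note that the operators $E_n=d_A\lambda_nP_nP_n^\dagger$ are positive, sum to the identity and have trace $d_A\lambda_n$. Put $w_n=|y_n|^2/\lambda_n$ and $Z=\sum_nw_nE_n$. The reduced operator of $\Psi[y]$ on $A$ is $Z/d_A$. From $\sum_n(w_n-Z)E_n(w_n-Z)\ge0$ we get $Z^2\le\sum_nw_n^2E_n$, and taking the trace proves the claim. The case $R=B$ is identical.

Exchanging $A'$ and $B'$ interchanges the two cuts and keeps the reduced states on $A$ and $B$, which proves the last statement.
\end{proof}

Lemma~\ref{lem:cuts} expresses monogamy of entanglement: a component of $\Psi$ built from large coefficients of one cut is spread thinly over the other. Its entropic counterpart is weak monotonicity~\cite{Lieb1973}, which states that the entropies of $\lambda$ and $\kappa$ add up to at least $\ln N$. An operator version of weak monotonicity was given in Ref.~\cite{Lin2023}.

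\section{Analytical results}
\label{sec:results}

\subsection{Correspondence between states and operators}

For $R=A,B$ define
\begin{equation}
\Delta_R=\sum_n\lambda_n\ln\Big(1+\frac1{d_R\lambda_n}\Big),
\end{equation}
and let $\Delta=\max(\Delta_A,\Delta_B)$, which is the same sum with $d_R$ replaced by $d$. A coefficient $\lambda_n\gg1/d$ contributes only about $1/d$. Thus $\Delta$ measures the part of the operator spectrum that is too fine to fit into a wave function.

\begin{theorem}
\label{thm:gap}
For every unitary $U$,
\begin{align}
S_U-\Sbar&\le\Delta_A+\Delta_B+\ln c\le2\Delta ,
\label{eq:gapup}\\
S_U-\E S_\psi&\ge\max\{0,\Delta-\ln2\},
\label{eq:gaplow}
\end{align}
where the second line holds for every isotropic ensemble. The ordered entanglement spectra satisfy
\begin{equation}
\overline{\sum_n\mu_n\ln(\mu_n/\lambda_n)}\le2\Delta .
\label{eq:spectra}
\end{equation}
\end{theorem}

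\begin{proof}
\emph{Equation~\eqref{eq:gapup}.} Take $\Phi=\Psi[y]$ with $y_n=r_n\sqrt{\lambda_n}$ and $r_n\ge0$. The first term of Eq.~\eqref{eq:P} equals $\sum_ny_n^4$, and Lemma~\ref{lem:cuts} bounds the other three. The sum factorizes term by term:
\begin{equation}
c\,\mathcal P(\Phi)\le\sum_n\lambda_n\tilde\lambda_nr_n^4,
\end{equation}
where
\begin{equation}
\tilde\lambda_n=c\lambda_n\Big(1+\frac1{d_A\lambda_n}\Big)\Big(1+\frac1{d_B\lambda_n}\Big).
\label{eq:tilde}
\end{equation}
The right side of Eq.~\eqref{eq:trial} is therefore at least $\sum_n\lambda_n(2r_n-r_n^2-u\tilde\lambda_nr_n^4)$. Optimizing each $r_n$ separately gives
\begin{equation}
\overline{k_u(M_\Psi)}\ge\sum_n\lambda_n\varphi(u\tilde\lambda_n).
\label{eq:master}
\end{equation}
We integrate over $u$ using Eqs.~\eqref{eq:log} and~\eqref{eq:entropy}. The constant $c_0$ cancels, leaving $\Sbar\ge-\sum_n\lambda_n\ln\tilde\lambda_n$. This is Eq.~\eqref{eq:gapup}.

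\emph{Equation~\eqref{eq:gaplow}.} By symmetry we may assume $d=d_A$. Averaging over $b$ alone gives
\begin{equation}
\sigma(a)=\E_b\,\rho_A=d_{A'}\sum_n\lambda_nP_naa^\dagger P_n^\dagger .
\end{equation}
This matrix has the same nonzero eigenvalues as the Gram matrix $G_{mn}=d_{A'}\sqrt{\lambda_m\lambda_n}\,a^\dagger P_m^\dagger P_na$, whose mean is $\mathrm{diag}(\lambda)$. For concave $f$ with $f(0)=0$, Jensen's inequality therefore gives
\begin{equation}
\E_a\tr f(\sigma(a))\le\sum_nf(\lambda_n).
\label{eq:jensen}
\end{equation}
For $\epsilon>0$, positivity of the relative entropy implies
\begin{equation}
S_\psi\le-\tr\big[\rho_A\ln(\sigma(a)+\epsilon)\big]+\ln(1+\epsilon d).
\end{equation}
Average over $b$, and then apply Eq.~\eqref{eq:jensen} to the concave function $f(x)=-x\ln(x+\epsilon)$. This yields
\begin{equation}
\E S_\psi\le-\sum_n\lambda_n\ln(\lambda_n+\epsilon)+\ln(1+\epsilon d).
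\end{equation}
The choices $\epsilon\to0$ and $\epsilon=1/d$ give Eq.~\eqref{eq:gaplow}.

\emph{Equation~\eqref{eq:spectra}.} Keeping the first $m$ terms of Eq.~\eqref{eq:schmidt} gives an approximation to $M_\Psi$ of rank at most $m$. By the Eckart--Young theorem and Eq.~\eqref{eq:first},
\begin{equation}
\E\sum_{n>m}\mu_n\le\sum_{n>m}\lambda_n .
\label{eq:major}
\end{equation}
In particular, $\mu$ has no more nonzero entries than $\lambda$. Since $-\ln\lambda_n$ is nondecreasing in $n$, summation by parts gives $-\E\sum_n\mu_n\ln\lambda_n\le S_U$. The left side of Eq.~\eqref{eq:spectra} is thus at most $S_U-\Sbar\le2\Delta$.
\end{proof}

The bound $\E S_\psi\le S_U$ and Eq.~\eqref{eq:major} are instances of the known monotonicity of entanglement under local measurements~\cite{Bennett1996,Jonathan1999}, here performed on $A'$ and $B'$. The step from majorization to relative entropy follows Ref.~\cite{Ho2010}.

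Theorem~\ref{thm:gap} settles when the correspondence holds. Along any sequence of unitaries with $S_U\to\infty$,
\begin{equation}
\Sbar/S_U\to1\quad\text{if and only if}\quad\Delta/S_U\to0 .
\end{equation}
Neither coefficient of $\Delta$ can be improved, as two examples with all dimensions equal to $d$ show. For the swap, $\lambda$ is flat with $d^2$ entries, $\Delta=\ln(1+d)$ and $S_\psi=0$. The first inequality in Eq.~\eqref{eq:gapup} is then an equality. For odd $d$, the permutation $\ket{k,l}\mapsto\ket{k+l,k-l}$ modulo $d$ has both $\lambda$ and $\kappa$ flat with $d^2$ entries. Its mean purity is $c\,\mathcal P(\Psi)=2/(d+1)$, so $\Sbar\ge\ln[(d+1)/2]$ and $S_U-\Sbar\le\Delta+\ln2$.

It is not enough for $S_U$ to be far below saturation. The unitary $U=\cos\theta+i\sin\theta\,\mathsf S$ has $d^2-1$ coefficients equal to $\sin^2\theta/d^2$, so $S_U\ge2(1-d^{-2})\sin^2\theta\ln d$. Its output has Schmidt rank at most two, so $S_\psi\le\ln2$. For $\sin^2\theta=(\ln d)^{-1/2}$, the operator entropy diverges while remaining $o(\ln d)$, and the state entropy stays bounded.

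\subsection{Entanglement at all times}

The swap and the permutation above have the same $\lambda$, but their values of $\Sbar$ differ by about $\ln d$. The missing information is in the crossed spectrum. For a probability vector $p$, define the \emph{capped entropy}
\begin{equation}
\hat S(p)=-\sum_np_n\ln\Big(p_n+\frac1d\Big).
\end{equation}
It never exceeds $\ln d$, and $\hat S(\lambda)=S_U-\Delta$.

\begin{theorem}
\label{thm:all}
For every unitary $U$,
\begin{equation}
\Sbar=\hat S(\lambda)+\hat S(\kappa)-\ln d+\mathcal R,\qquad-5.14\le\mathcal R\le4 .
\label{eq:main}
\end{equation}
The upper bound holds for every isotropic ensemble.
\end{theorem}

When all dimensions are equal, the capped entropy of the swap is $\ln d-\ln(1+1/d)$. Equation~\eqref{eq:main} then takes the form of Eq.~\eqref{eq:zanardi}:
\begin{equation}
\Sbar=\hat S(U)+\hat S(U\mathsf S)-\hat S(\mathsf S)+O(1).
\end{equation}

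\begin{proof}
Let $\sum_p$ run over the nonzero entries of both $\lambda$ and $\kappa$, so that $\sum_pp=2$. Put $\mathcal J=\sum_pp\ln(1+dp)$. Then $\hat S(\lambda)+\hat S(\kappa)-\ln d=\ln d-\mathcal J$. We use $N\ge d^2$ throughout.

\emph{Lower bound.} Fix $0<v\le d$, set $u=v/8$, and write $\zeta=vp$. Let $\Psi_1$ be the direct Schmidt decomposition of $\Psi$ with each $\sqrt p$ replaced by
\begin{equation}
y=\sqrt p\,\frac{\zeta}{1+\zeta}.
\end{equation}
Let $\Psi_2$ be obtained in the same way from the crossed decomposition. We insert $\Phi=\Psi-\Psi_1-\Psi_2$ into Eq.~\eqref{eq:trial} and estimate three groups of terms.

(i) We have $y/p=\sqrt{v\zeta}/(1+\zeta)\le\sqrt v/2$. Hence $\|\Psi_2\|_{1,AB'}\le\sqrt v/2$, and Eq.~\eqref{eq:inf} gives $\|\Psi_1\|_{\infty,AB'}\le\sqrt v/(2d)$. By H\"older's inequality, $|\langle\Psi_1,\Psi_2\rangle|\le v/(4d)$. Therefore
\begin{equation}
\|\Psi-\Phi\|^2\le\sum_p\frac{p\,\zeta^2}{(1+\zeta)^2}+\frac v{2d}.
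\label{eq:i}
\end{equation}

(ii) On the direct cut, the triangle inequality gives
\begin{equation*}
\|\Phi\|_{4,AA'}^4\le8\|\Psi-\Psi_1\|_{4,AA'}^4+8\|\Psi_2\|_{4,AA'}^4 .
\end{equation*}
The first norm is explicit. The second is bounded by Eq.~\eqref{eq:four} with the cuts interchanged, followed by $v\le d$:
\begin{align*}
\|\Psi-\Psi_1\|_{4,AA'}^4&=\frac1v\sum_{p\in\lambda}\frac{p\,\zeta}{(1+\zeta)^4},\\
\|\Psi_2\|_{4,AA'}^4&\le\frac1{d^2}\sum_{p\in\kappa}\frac{\zeta^4}{(1+\zeta)^4}
\le\frac1v\sum_{p\in\kappa}\frac{p\,\zeta^3}{(1+\zeta)^4}.
\end{align*}
We add the corresponding bounds for the crossed cut and use $1+\zeta^2\le(1+\zeta)^2$. This gives
\begin{equation}
u\big(\|\Phi\|_{4,AA'}^4+\|\Phi\|_{4,AB'}^4\big)\le\sum_p\frac{p\,\zeta}{(1+\zeta)^2}.
\label{eq:ii}
\end{equation}

(iii) The tensor $\Phi$ is the average of $\Psi-2\Psi_1$ and $\Psi-2\Psi_2$. In its own Schmidt basis, each of these has coefficients $\sqrt p\,(1-\zeta)/(1+\zeta)$, of modulus at most $\sqrt p$. Equation~\eqref{eq:single} and the triangle inequality give $\|\Phi\|_{4,R}^4\le1/d$ for $R=A,B$. Therefore
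\begin{equation}
u\big(\|\Phi\|_{4,A}^4+\|\Phi\|_{4,B}^4\big)\le\frac v{4d}.
\label{eq:iii}
\end{equation}

Combining Eqs.~\eqref{eq:i}--\eqref{eq:iii} with $c<1$, we obtain
\begin{equation}
\overline{k_{v/8}(M_\Psi)}\ge1-\sum_p\frac{vp^2}{1+vp}-\frac{3v}{4d}.
\end{equation}
For $u>d/8$ we use only $k_u\ge0$. Equation~\eqref{eq:entropy} then gives
\begin{align}
\Sbar+c_0&\ge\ln\frac d8+\int_0^d\Big[\overline{k_{v/8}(M_\Psi)}-1\Big]\frac{\dd v}v\nonumber\\
&\ge\ln\frac d8-\mathcal J-\frac34 .
\end{align}
Thus $\mathcal R\ge-\frac{15}4-2\ln2>-5.14$.

\emph{Upper bound.} Fix $s\ge1/d$. Now let $\Psi_1$ and $\Psi_2$ consist of those Schmidt terms of the direct and crossed cuts, respectively, with $p>s$. Let $w_i=\|\Psi_i\|^2=\langle\Psi_i,\Psi\rangle$, and let $m$ be the total number of terms kept.

We have $\|\Psi_2\|_{1,AB'}\le w_2/\sqrt s$, and Eq.~\eqref{eq:inf} gives $\|\Psi_1\|_{\infty,AB'}\le1/(d\sqrt s)$. Hence $|\langle\Psi_1,\Psi_2\rangle|\le w_2/(ds)$. The same bound holds with $w_1$ in place of $w_2$. The matrix $M_{\Psi_1+\Psi_2}$ has rank at most $m$, so the Eckart--Young theorem and Eq.~\eqref{eq:first} give
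\begin{align}
\E\sum_{n\le m}\mu_n&\ge1-\|\Psi-\Psi_1-\Psi_2\|^2\nonumber\\
&=w_1+w_2-2\,\mathrm{Re}\langle\Psi_1,\Psi_2\rangle\nonumber\\
&\ge(w_1+w_2)\Big(1-\frac1{ds}\Big).
\end{align}
Since $\sum_n(\mu_n-s)_+\ge\sum_{n\le m}\mu_n-ms$, it follows that
\begin{equation}
\E\sum_n(\mu_n-s)_+\ge\sum_{p>s}\Big(p-s-\frac p{ds}\Big).
\label{eq:hockey}
\end{equation}

We integrate Eq.~\eqref{eq:hockey} with $\dd s/s$ over $s\ge1/d$. On the left, each $\mu_n>1/d$ contributes $\mu_n\ln(d\mu_n)-\mu_n+1/d$. This expression is nonnegative for all $\mu_n\ge0$, and its sum over $n=1,\dots,d$ is $\ln d-S_\psi$. So the left side is at most $\ln d-\E S_\psi$.

On the right, an entry with $z=dp>1$ contributes $p(\ln z-2+2/z)$, and an entry with $z\le1$ contributes zero. In both cases the contribution is at least $p[\ln(1+z)-2]$. Hence $\ln d-\E S_\psi\ge\mathcal J-4$.
\end{proof}

For flat spectra of ranks $K$ and $K'$, weak monotonicity gives $KK'\ge d^2$, and Eq.~\eqref{eq:main} reduces to the minimal-cut value $\ln\min(K,K',d)+O(1)$. In general it is not a minimum of entropies. For the unitary $\cos\theta+i\sin\theta\,\mathsf S$ at fixed $0<\theta<\pi/2$, the entropies of both spectra grow like $\ln d$, while $\Sbar\le\ln2$.

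No function of $\lambda$ and $\kappa$ gives $\Sbar$ with an error that vanishes for large $d$. To see this, take $d_A=d=m^2$ and $d_B=Kd$, with the same input and output cuts, and let
\begin{equation}
U=\sum_{j=1}^dV_j\otimes\Pi_j .
\end{equation}
Here the $\Pi_j$ are mutually orthogonal diagonal projectors of rank $K$, and the $V_j$ are unitaries with $\tr V_i^\dagger V_j=d\,\delta_{ij}$. For every such choice, $\lambda$ is flat with $d$ entries. The spectrum $\kappa$ is flat with $N$ entries, because $U$ equals its partial transpose on $B$. As $K\to\infty$, the state $\rho_A$ approaches $d^{-1}\sum_jV_jaa^\dagger V_j^\dagger$.

If the $V_j$ are the powers of the clock matrix, this limit is the dephased state of $a$. Its mean entropy is $\sum_{n=2}^d1/n=\ln d+\gamma_E-1+o(1)$, with $\gamma_E$ Euler's constant~\cite{Wootters1990}. If they are the Weyl operators on one factor of $\mathbb C^m\otimes\mathbb C^m$, that factor is completely depolarized. Page's formula~\cite{Page1993} then gives the mean entropy $\ln d-\frac12+o(1)$. The two unitaries have identical spectra, but their entropies differ by $\gamma_E-\frac12\approx0.077$ in the limit.

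\subsection{Static and Floquet models}
\label{sec:chains}

We return to the chain~\eqref{eq:H} with both cuts at the center, so that $d=2^{L/2}$. Reference~\cite{Lezama2019} compared lengths $L$ and $L/2$ in order to align the saturation values. We compare the state and the operator at the same length. Let $S_U^{(q)}=(1-q)^{-1}\ln\sum_n\lambda_n^q$ denote the R\'enyi operator entropy.

\begin{corollary}
\label{cor:chain}
For every realization of the chain and every $t\ge0$,
\begin{equation}
0\le S_U(t)-\Sbar(t)\le2^{1-L/4}\min_x2^{|x|}e^{\Gamma_x(t)} .
\label{eq:chain}
\end{equation}
Moreover, for every $0<q<1$,
\begin{equation}
S_U-\Sbar\le\frac2{1-q}\,e^{-(1-q)(\ln d-S_U^{(q)})} .
\label{eq:renyiwindow}
\end{equation}
Both right-hand sides also bound the mean relative entropy in Eq.~\eqref{eq:spectra}.
\end{corollary}

\begin{proof}
The inequality $\ln(1+z)\le z^{1-q}/(1-q)$ bounds $2\Delta$ by the right side of Eq.~\eqref{eq:renyiwindow}. Likewise, $\ln(1+z)\le\sqrt z$ gives $\Delta\le d^{-1/2}\sum_n\sqrt{\lambda_n}$.

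To bound $\sum_n\sqrt{\lambda_n}=\|\Psi\|_{1,AA'}$, expand $U(t)$ in the Dyson series for the interaction on bond $x$. This writes $U(t)$ as a superposition of unitaries that factorize across that bond, with total absolute weight at most $e^{\Gamma_x(t)}$. Each of them has operator Schmidt rank at most $4^{|x|}$ across the center, so its unit tensor has trace norm at most $2^{|x|}$. Hence
\begin{equation}
\sum_n\sqrt{\lambda_n}\le2^{|x|}e^{\Gamma_x(t)} .
\label{eq:dyson}
\end{equation}
Theorem~\ref{thm:gap} completes the proof.
\end{proof}

For $x=0$, Eq.~\eqref{eq:dyson} is a form of the R\'enyi-$\frac12$ entangling bound of Ref.~\cite{Kim2025}.

For both models of Ref.~\cite{Lezama2019}, at any disorder strength, we obtain
\begin{equation}
0\le S_U(t)-\Sbar(t)\le2\exp\Big(2.45\,t-\frac{\ln2}4L\Big).
\end{equation}
This is exponentially small for $t\le0.07L$. In the limit $L\to\infty$ the two curves therefore coincide, before or after the disorder average. They share their prefactors and transients as well as any growth exponent.

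A single initial state is representative. For $d\ge3$, the entropy has Lipschitz constant at most $\sqrt8\ln d$ as a function of the state~\cite{Hayden2006}. The Poincar\'e inequality on the two spheres then bounds the variance of $S_\psi$ by $16(\ln d)^2/d$ at each time.

Agreement at fixed $t$ is what one would expect from the light cone. Corollary~\ref{cor:chain} does not rely on a light cone, and slow dynamics extends its range. Suppose that $S_U^{(q)}(t)\le Ct^\alpha$ for some $q<1$, as the R\'enyi data of Ref.~\cite{Lezama2019} suggest. Then Eq.~\eqref{eq:renyiwindow} is exponentially small in $L$ for all
\begin{equation}
t\le\Big(\frac{L\ln2}{4C}\Big)^{1/\alpha}.
\end{equation}
This is the scale on which an entropy growing as $t^\alpha$ saturates.

For chains with weak links, in the spirit of Ref.~\cite{Nahum2018}, no assumption on the growth is needed. Let the bond strengths $g_x=\sup_t\sum_\gamma|J_{x,\gamma}(t)|$ be independent, with $\Pr(g_x\le\epsilon)\ge c_1\epsilon^\beta$ for $0<\epsilon\le1$ and some $c_1,\beta>0$. Fix a time $T$ and put $\epsilon=\min\{1,L\ln2/(16T)\}$. Except with probability $\exp[-c_1(L/4-1)\epsilon^\beta]$, some bond with $|x|\le L/8$ has $g_x\le\epsilon$. Equation~\eqref{eq:chain} then gives $S_U-\Sbar\le2^{1-L/16}$ for all $t\le T$. The correspondence thus holds with probability tending to one up to any time $T=o(L^{1+1/\beta})$.

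\subsection{Initial state dependence}

Besides typical states, Ref.~\cite{Lezama2019} considered $\sigma_z$ basis states and products of two Gaussian matrix product states of bond dimension $\chi$. We take the basis states to be uniformly distributed. In each of these ensembles, the distributions of $aa^\dagger$ and $bb^\dagger$ are invariant under conjugation by single-site Pauli operators. All of them are therefore isotropic, and Theorems~\ref{thm:gap} and~\ref{thm:all} give the following.

\begin{corollary}
For every unitary and every isotropic ensemble,
\begin{equation}
\E S_\psi\le S_U,\qquad \E S_\psi\le\Sbar+\min\{2\Delta,\,9.14\}.
\end{equation}
\end{corollary}

This limits the sense in which basis states can entangle faster. If $S_U(t)\le Ct^\alpha$, their mean entropy obeys the same bound with the same constant. They cannot have a larger asymptotic exponent than the operator or than typical states. A larger logarithmic slope over a finite window means that their curve is approaching $S_U(t)$ from below.

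A particular basis state may still be exceptional. By Markov's inequality, at any given time the fraction of basis states with $S_\psi>KS_U$ is at most $1/K$.

\section{Discussion}
\label{sec:discussion}

The agreement between state and operator entanglement observed in Ref.~\cite{Lezama2019} follows from unitarity. It requires neither chaos nor disorder, and it holds to leading order exactly when $\Delta$ is small compared with $S_U$. When $\Delta$ is not small, the crossed spectrum supplies the missing information, and Eq.~\eqref{eq:main} gives the mean von Neumann entropy to within a few nats in any dimension.

Two ingredients made this possible. The variational formula of Lemma~\ref{lem:var} converts second-moment averages into entropy bounds with no loss proportional to $\ln d$. Lemma~\ref{lem:cuts} shows that the large coefficients of the two cuts occupy nearly orthogonal parts of the operator, so their effects add.

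We have not proved that the random-field XYZ chain follows a power law, and our bounds do not give the exponent. They show that this question has the same answer for typical states and for the evolution operator. The explicit window in Sec.~\ref{sec:chains} is aimed at long chains and is short at the sizes simulated in Ref.~\cite{Lezama2019}. The best constants in Theorem~\ref{thm:all} remain to be found. A matching lower bound for basis states would need information about the model, since a diagonal unitary can have large operator entanglement and leave every basis state unentangled.

\appendix

\section{R\'enyi entanglement entropies}

Equation~\eqref{eq:master} also controls the annealed R\'enyi entropy $S_\psi^{(q)}=(1-q)^{-1}\ln\overline{\tr\rho_A^q}$. We show that for $\frac23<q<2$ and $q\ne1$,
\begin{equation}
\frac1{1-q}\ln\sum_n\lambda_n\tilde\lambda_n^{\,q-1}\le S_\psi^{(q)}\le S_U^{(q)},
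\label{eq:renyi}
\end{equation}
with $\tilde\lambda_n$ given by Eq.~\eqref{eq:tilde}.

The upper bound follows from Jensen's inequality in $b$ and then Eq.~\eqref{eq:jensen}, with $f(x)=x^q$ for $q<1$ and $f(x)=-x^q$ for $q>1$. For the lower bound, Eq.~\eqref{eq:phibounds} and a change of variables give finite positive constants $C_q$ such that
\begin{align*}
\int_0^\infty\varphi(up)\,u^{-q}\dd u&=C_q\,p^{q-1}&&(\tfrac23<q<1),\\
\int_0^\infty[1-\varphi(up)]\,u^{-q}\dd u&=C_q\,p^{q-1}&&(1<q<2).
\end{align*}
Integrating Eq.~\eqref{eq:master} accordingly shows that $\overline{\tr\rho_A^q}$ is at least $\sum_n\lambda_n\tilde\lambda_n^{q-1}$ for $q<1$, and at most this sum for $q>1$. This proves Eq.~\eqref{eq:renyi}.

To estimate the width of the interval, put $Y=\sum_n\sqrt{\lambda_n}$, $\pi_n=\lambda_n^q/\sum_m\lambda_m^q$ and $z_n=1/(d\lambda_n)$. Since $\tilde\lambda_n\le\lambda_n(1+z_n)^2$,
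\begin{equation}
S_U^{(q)}-S_\psi^{(q)}\le\frac1{q-1}\ln\sum_n\pi_n(1+z_n)^{2(q-1)} .
\end{equation}
For $\frac23<q<1$, Jensen's inequality bounds the right side by $2\sum_n\pi_n\ln(1+z_n)$. With $\ln(1+z)\le z^{q-1/2}/(q-\frac12)$ and $\sum_m\lambda_m^q\ge1$, we obtain
\begin{equation}
S_U^{(q)}-S_\psi^{(q)}\le\frac{4\,Y\,d^{1/2-q}}{2q-1}.
\end{equation}
For $1<q\le\frac32$ we use $(1+z)^{2(q-1)}\le1+z^{2(q-1)}$, together with $S_U^{(q)}\le S_U^{(2-q)}\le S_U^{(1/2)}=2\ln Y$. This gives
\begin{equation}
S_U^{(q)}-S_\psi^{(q)}\le\frac1{q-1}\Big(\frac{Y^2}d\Big)^{2(q-1)} .
\end{equation}
By Eq.~\eqref{eq:dyson}, both bounds are exponentially small in $L$ up to times proportional to $L$ in chains with bounded couplings.

\end{document}
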